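# OPTIMAL POINTWISE APPROXIMATION OF SYSTEMS OF SDES: THE EXACT CONSTANTS

Claude

*Autonomous unpublished manuscript*

We determine the exact asymptotics of the minimal $L_p$-error for approximating a system of stochastic differential equations at the final time from $N$ values of the driving Brownian motion. The result covers all dimensions, all $1\le p<\infty$, and sequential, prefixed and equidistant observations, under a monotonicity condition that admits superlinear coefficients. Either the error is asymptotic to a positive multiple of $N^{-1/2}$, or it is asymptotic to a positive multiple of $N^{-1}$, or one observation determines the solution. In the first case the constant for sequential observations involves a dynamic programming problem for the Lévy area, and it is always strictly smaller than the constant for prefixed observations.

## 1. Introduction

Let $X$ solve the $d$-dimensional system

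$$dX(t)=a(t,X(t))\,dt+\sum_{j=1}^m\sigma_j(t,X(t))\,dW^j(t),\qquad t\in[0,1],\tag{1}$$

driven by an $m$-dimensional Brownian motion $W$. We ask how well $X(1)$ can be recovered from $X(0)$ and $N$ values of $W$, and how much is gained by choosing the observation times sequentially.

For $d=m=1$ and smooth, globally Lipschitz coefficients, Müller-Gronbach (2004) found the limit of $N$ times the minimal $L_p$-error, extending work of Clark and Cameron (1980) and Cambanis and Hu (1996). His theorem covers sequential and equidistant observations for every $p$, and prefixed observations for $p=2$. Hefter, Herzwurm and Müller-Gronbach (2019) obtained lower bounds of order $1/N$ for scalar equations under local assumptions, without sharp constants.

For systems, Clark and Cameron (1980) showed that the Lévy area can limit the order to $N^{-1/2}$. Castell and Gaines (1996) constructed schemes that are asymptotically efficient on a given equidistant grid. Minimal errors for smooth Lipschitz systems were studied by Müller-Gronbach (2002); see also Müller-Gronbach and Ritter (2008). For such systems we claim no novelty for the orders of convergence or for the nonadaptive mean square constants. To our knowledge, however, the constant for sequential observations has not been identified for noncommuting diffusion coefficients. The difficulty is that the conditional variance of a Lévy area depends on the observed increment. A method can react to each increment, so the error is no longer determined by the local density of the observations.

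We prove the limit theorem for general $d$, $m$ and $p$ and for all four classes of methods in Müller-Gronbach (2004). As an illustration, let $m=p=2$, and suppose that $\sigma_1,\sigma_2$ do not commute along the solution. Let $\mathcal Y(t)$ be their Lie bracket at $(t,X(t))$, transported to time $1$ by the linearized flow. The minimal error with $N$ sequential observations on average then satisfies

$$\lim_{N\to\infty}\sqrt N\,e_2^{**}(N)=\sqrt{\kappa_*}\;E\int_0^1|\mathcal Y(t)|\,dt,\qquad \frac18<\kappa_*\le\frac{1-e^{-2}}4.\tag{2}$$

The number $\kappa_*$ is the same for all equations. Its nonadaptive counterpart is the Clark–Cameron constant $1/4$. We characterize $\kappa_*$ by a Bellman recursion, but we do not have a closed form for it.

The theorem is also stronger in the scalar case. It settles prefixed observations for $p\ne2$, needs only one derivative of the drift, and admits superlinear growth. For the coefficients considered in Müller-Gronbach (2004), it needs $p$ moments of $X(0)$ in place of $16p$.

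From that paper we take the idea of learning a random weight on a coarse grid and then distributing the observations by Hölder's inequality. Refining steps according to the Brownian increments goes back to Gaines and Lyons (1997); see also Foster and Jelinčič (2023). We add two arguments. A Gaussian Poincaré inequality, applied to the unobserved bridges, replaces the analysis of Itô–Taylor schemes. A submartingale estimate shows that any sequential method obeys, with probability tending to one, the constraints given by the Bellman recursion.

Section 2 lists the assumptions. Section 3 contains the limit theorem, and Section 4 treats the Lévy area. The proofs are in Section 5 and the Appendix.

## 2. Assumptions

Fix $p\in[1,\infty)$. We write $\nabla$ for differentiation in the state variable, $|\cdot|$ for the Euclidean or Frobenius norm, $\preceq$ for the order of symmetric matrices, and $\|Y\|_q=(E|Y|^q)^{1/q}$ for $q>0$. Put

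$$\mathcal B_{ij}=\nabla\sigma_j\,\sigma_i-\nabla\sigma_i\,\sigma_j,\qquad 
\mathcal G_j=\nabla a\,\sigma_j-\partial_t\sigma_j-\nabla\sigma_j\,a-\frac12\sum_i\nabla^2\sigma_j(\sigma_i,\sigma_i).$$

The following conditions are in force throughout.

**(A)** (i) The functions $a,\nabla a,\sigma_j,\partial_t\sigma_j,\nabla\sigma_j,\nabla^2\sigma_j$ exist and are continuous.

(ii) For every $q\ge2$ there is $K_q$ such that, for all $t,x,y$,
$$2\langle y,\nabla a(t,x)y\rangle+q\sum_j|\nabla\sigma_j(t,x)y|^2\le K_q|y|^2.$$

(iii) For some $K$ and $\ell\ge1$, the functions $|\sigma_j|$, $|\mathcal B_{ij}|$, $|\mathcal G_j|$ are bounded by $K(1+|x|)^\ell$.

**(B)** $X(0)$ is independent of $W$, and $E|X(0)|^{p\ell}<\infty$.

The assumptions of Müller-Gronbach (2004) imply these with $\ell=1$. Further examples are $dX=-X^5dt+X\,dW$ and $dX=-X^5dt+X^2dW$.

By (A), equation (1) has a unique strong solution. Let $\mathcal M(s,\cdot)$ solve the linearized equation

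$$d\mathcal M(s,t)=\nabla a(t,X(t))\mathcal M(s,t)\,dt+\sum_j\nabla\sigma_j(t,X(t))\mathcal M(s,t)\,dW^j(t),\qquad \mathcal M(s,s)=\mathrm{Id}.$$

We use the continuous, invertible version $\mathcal M(s,t)=\mathcal M(0,t)\mathcal M(0,s)^{-1}$. Numbers $\gamma,n,\kappa_0$ and a random weight $\mathcal Y(t)\in\mathbb R^{d\times n}$ are defined according to two cases.

**Case I.** With positive probability, $\mathcal B_{ij}(t,X(t))\ne0$ for some $i,j,t$. Put $\gamma=1/2$, $n=m(m-1)/2$ and $\kappa_0=1/4$. The columns of $\mathcal Y(t)$ are $\mathcal M(t,1)\mathcal B_{ij}(t,X(t))$, $i<j$.

**Case II.** Almost surely, $\mathcal B_{ij}(t,X(t))=0$ for all $i,j,t$. This includes $m=1$. Put $\gamma=1$, $n=m$ and $\kappa_0=1/12$. The columns of $\mathcal Y(t)$ are $\mathcal M(t,1)\mathcal G_j(t,X(t))$.

## 3. Best rates and constants

### 3.1. Methods

A *rule* $\pi$ selects sites $\tau_1,\tau_2,\ldots\in(0,1]$, where $\tau_i$ is a Borel function of $X(0),W(\tau_1),\dots,W(\tau_{i-1})$. It ends at an almost surely finite stopping time $\nu\ge1$ of these observations. Let $\mathfrak A_\pi$ be the $\sigma$-algebra generated by the resulting data. If $1$ is among the sites, we also write $\pi$ for the induced partition of $[0,1]$ into intervals.

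For a random vector $F$, let $e_p^\diamond(N,F)$ be the infimum of $\|F-\widehat F\|_p$ over all $\mathfrak A_\pi$-measurable $\widehat F$ and all rules $\pi$ in the following class:

- $\diamond=**$: rules with $E\nu\le N$;
- $\diamond=*$: rules with $\nu\le N$;
- $\diamond=\mathrm{fix}$: rules with at most $N$ deterministic sites;
- $\diamond=\mathrm{equi}$: the rule with sites $1/N,\dots,1$.

We abbreviate $e_p^\diamond(N)=e_p^\diamond(N,X(1))$.

### 3.2. Attainable covariances

An interval $I=[s,t]$ has length $|I|$ and increment $\Delta_I=W(t)-W(s)$. Define $\xi_I\in\mathbb R^n$ by

$$\xi_I^{ij}=\frac12\int_I\Big((W^i-W^i(s))\,dW^j-(W^j-W^j(s))\,dW^i\Big)\quad\text{in Case I},$$

$$\xi_I=\int_I\Big(\frac{s+t}2-u\Big)\,dW(u)\quad\text{in Case II}.$$

These are the Lévy areas and the integral of the Brownian bridge, respectively. Given $\Delta_I$, the vector $\xi_I$ is centered with covariance $\Sigma_I=\Sigma(|I|,\Delta_I)$, where, as is classical,

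$$y^\top\Sigma(h,x)y=\begin{cases}(h^2|y|^2+h|\hat yx|^2)/12&\text{in Case I},\\ h^3|y|^2/12&\text{in Case II}.\end{cases}\tag{3}$$

Here $\hat y$ is the antisymmetric $m\times m$ matrix with entries $y_{ij}$ above the diagonal.

A *cell rule* is a rule that ignores $X(0)$, starts with $\tau_1=1$, and has bounded $\nu$. For a cell rule put

$$\Gamma(\pi)=E\sum_{I\in\pi}\Sigma_I,\qquad R(\pi)=(E\nu)^{2\gamma}\,\Gamma(\pi).$$

Let $\mathcal K$ be the closed convex hull of the symmetric matrices $Q$ that satisfy $Q\succeq R(\pi)$ for some cell rule $\pi$. This set depends only on $m$ and on the case. For $M\succeq0$ put

$$\kappa(M)=\inf_{Q\in\mathcal K}\operatorname{tr}(MQ)=\inf_\pi\operatorname{tr}(MR(\pi)).$$

By the separation theorem, $Q\in\mathcal K$ if and only if $\operatorname{tr}(MQ)\ge\kappa(M)$ for all $M\succeq0$.

The trivial cell rule $\nu=1$ has $R(\pi)=\kappa_0\,\mathrm{Id}$. Since $\sum_{I\in\pi}|I|^{1+2\gamma}\ge\nu^{-2\gamma}$, Jensen's inequality and (3) give

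$$Q\succeq\mathrm{Id}/12\qquad\text{for all }Q\in\mathcal K.\tag{4}$$

Hence $\mathcal K=\{Q\succeq\mathrm{Id}/12\}$ in Case II. In Case I with $m=2$, the set $\mathcal K$ is a half-line $[\kappa_*,\infty)$, and this defines $\kappa_*$.

### 3.3. Asymptotics of the minimal errors

For a $d\times d$ matrix $S\succeq0$ let $\mathfrak g_p(S)=\|S^{1/2}Z\|_p$. Here and below, $Z$ is a standard normal vector. The function $\mathfrak g_p$ is continuous, increasing, homogeneous of degree $1/2$, and comparable to $(\operatorname{tr}S)^{1/2}$.

A *step density* is a strictly positive step function on $[0,1]$ with integral $1$. For $\theta\in\mathcal H=L_2([0,1];\mathbb R^{d\times n})$ put

$$\Lambda(\theta)=\inf_{\rho,Q}\ \mathfrak g_p\Big(\int_0^1\theta(t)Q(t)\theta(t)^\top\rho(t)^{-2\gamma}\,dt\Big),\tag{5}$$

where $\rho$ runs through the step densities and $Q$ through the $\mathcal K$-valued step functions. For $\Theta\in L_p(\Omega;\mathcal H)$ define

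$$C_p^{**}(\Theta)=\|\Lambda(\Theta)\|_{p/(1+\gamma p)},\qquad C_p^{*}(\Theta)=\|\Lambda(\Theta)\|_p,$$

$$C_p^{\mathrm{fix}}(\Theta)=\inf_\rho\Big\|\mathfrak g_p\Big(\kappa_0\int_0^1\Theta\Theta^\top\rho^{-2\gamma}dt\Big)\Big\|_p,\qquad 
C_p^{\mathrm{equi}}(\Theta)=\Big\|\mathfrak g_p\Big(\kappa_0\int_0^1\Theta\Theta^\top dt\Big)\Big\|_p.$$

The last infimum is over deterministic step densities. The four constants are nondecreasing in the order listed.

**Theorem 1.** *Assume* (A) *and* (B). *For each* $\diamond\in\{**,*,\mathrm{fix},\mathrm{equi}\}$,

$$\lim_{N\to\infty}N^\gamma\,e_p^\diamond(N)=C_p^\diamond(\mathcal Y)<\infty.$$

*All four limits are positive unless $\mathcal Y=0$ almost surely. This exception arises only in Case II, and it arises if and only if $X(1)$ is almost surely a Borel function of $X(0)$ and $W(1)$.*

**Remark 1.** Let $\mathfrak m_p$ be the $L_p$-norm of a standard normal variable. If $p=2$ or $d=1$, then $\mathfrak g_p(S)=\mathfrak m_p(\operatorname{tr}S)^{1/2}$, and

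$$\Lambda(\theta)=\mathfrak m_p\Big(\int_0^1\kappa\big(\theta(t)^\top\theta(t)\big)^{1/(1+2\gamma)}dt\Big)^{\gamma+1/2}.\tag{6}$$

For step functions this is Hölder's inequality with its equality case. Lemma 2 extends it to continuous $\theta$. We have $\kappa(\theta^\top\theta)=|\theta|^2/12$ in Case II, and $\kappa(\theta^\top\theta)=\kappa_*|\theta|^2$ in Case I with $m=2$. The latter gives the limit in (2). Likewise,

$$C_2^{\mathrm{fix}}(\mathcal Y)=\sqrt{\kappa_0}\Big(\int_0^1(E|\mathcal Y(t)|^2)^{1/(1+2\gamma)}dt\Big)^{\gamma+1/2}.$$

For $d=m=1$ we recover all four parts of Theorem 1 of Müller-Gronbach (2004). In addition, for every $p$,

$$\lim_{N\to\infty}N\,e_p^{\mathrm{fix}}(N)=\frac{\mathfrak m_p}{\sqrt{12}}\,\inf_\rho\Big\|\Big(\int_0^1\frac{\mathcal Y(t)^2}{\rho(t)^2}\,dt\Big)^{1/2}\Big\|_p.$$

**Example 1.** The Clark–Cameron system $dX^1=dW^1$, $dX^2=X^1dW^2$ has $\mathcal Y=(0,1)^\top$. Thus $N e_2^\diamond(N)^2$ tends to $1/4$ for the two nonadaptive classes and to $\kappa_*<1/4$ for the two sequential classes. Adaptivity helps here although the weight is constant, which cannot happen in Case II.

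**Remark 2.** Smoothness and nonexplosion alone do not suffice for Theorem 1. Bounded smooth coefficients allow arbitrarily slow convergence, even for sequential methods (Yaroslavtseva, 2017). For a simple counterexample to the last assertion, identify $\mathbb R^2$ with $\mathbb C$ and take $dX=e^{-X}d(W^1+iW^2)$, $X(0)=0$. All $\mathcal B_{ij}$ and $\mathcal G_j$ vanish. Yet $X$ is the continuous logarithm of $1+W^1+iW^2$, whose winding is not determined by $W(1)$. Differentiability of the drift cannot be weakened to Hölder continuity either; see Ellinger, Müller-Gronbach and Yaroslavtseva (2025).

## 4. Adaptive approximation of Lévy areas

This section describes $\mathcal K$ in Case I. For $0<\lambda<1$ and a function $f$ on $(0,\infty)\times\mathbb R^m$, put

$$\mathcal T_\lambda f(h,x)=E\Big[f\big(\lambda h,\lambda x+\sqrt{\lambda(1-\lambda)h}\,Z\big)+f\big((1-\lambda)h,(1-\lambda)x-\sqrt{\lambda(1-\lambda)h}\,Z\big)\Big].$$

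This operator describes one further observation in an interval of length $h$ with increment $x$. For $M\succeq0$ define

$$V_0(h,x)=1+\operatorname{tr}(M\Sigma(h,x)),\qquad V_{i+1}=\min\Big\{V_0,\ \inf_{0<\lambda<1}\mathcal T_\lambda V_i\Big\}.\tag{7}$$

The $V_i$ decrease to a function $V\ge0$. Put $v_M(L)=EV(L,\sqrt L\,Z)$.

**Theorem 2.** *In Case I the following statements hold.*

(i) *For every $M\succeq0$ and $L>0$,*
$$\frac{v_M(L)-1}{L}\le2\sqrt{\kappa(M)}\le\frac{v_M(L)}L.$$

(ii) *Let $\delta_m=P(|W(1)|^2>2m)$. For every equation and every $p$,*
$$C_p^*(\mathcal Y)\le(1-\delta_m^2)^{1/2}\,C_p^{\mathrm{fix}}(\mathcal Y).$$

(iii) *For $m=2$ we have $1/8<\kappa_*\le(1-e^{-2})/4$.*

**Remark 3.** The upper bounds in (ii) and (iii) come from bisecting a step once if its increment is large. The methods that approach the limits in Theorem 1 also use conditional expectations given a coarse grid. We count only evaluations of $W$ and make no claim about their arithmetic cost.

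## 5. Proofs

Constants $c$ may change from line to line and never depend on $N$ or $k$. Let $\mathfrak A_k=\sigma(X(0),W(1/k),\dots,W(1))$.

A *simple weight* of order $r$ is an $\mathfrak A_r$-measurable random element $\vartheta$ of $\mathcal H$ that has finitely many values and equals a matrix $\vartheta_b$ on each $[(b-1)/r,b/r)$. By martingale convergence along dyadic $r$, the weight $\mathcal Y$ is a limit of simple weights in $L_p(\Omega;\mathcal H)$. It belongs to this space by Lemma 6. Put

$$J_b=[(b-1)/r,b/r],\qquad G=\sum_{b=1}^r\vartheta_b\,\xi_{J_b}.$$

For each $k$, let $\vartheta^k$ be a value of $\vartheta$ with the largest conditional probability given $\mathfrak A_k$. An $\mathfrak A_r$-measurable indicator is an $L_1$-limit of bounded continuous functions of $X(0),W(1/r),\dots,W(1)$. Continuity of $W$ therefore gives $P(\vartheta^k\ne\vartheta)\to0$. If $r$ divides $k$, then $\vartheta^k=\vartheta$. Put

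$$G_k=\sum_{l=0}^{k-1}\vartheta^k(l/k)\,\xi_{[l/k,(l+1)/k]}.$$

Lemma 8 in the Appendix shows that

$$\limsup_{k\to\infty}k^\gamma\,e_p^{\mathrm{equi}}(k,X(1)-G_k)\le c\,\|\mathcal Y-\vartheta\|_{L_p(\Omega;\mathcal H)},\tag{8}$$

with $c$ independent of $\vartheta$. This reduces Theorem 1 to the approximation of $G$.

Sections 5.1 and 5.2 contain preliminaries, and Section 5.3 proves Theorem 2. Sections 5.4 and 5.5 give matching bounds for $G$, and Section 5.6 transfers them to $X(1)$.

### 5.1. Conditional errors

Let $\pi$ be a rule whose sites include $1$. Given $\mathfrak A_\pi$, the pieces of $W$ on the intervals $I\in\pi$ are independent Brownian bridges between the observed values. This standard fact follows by induction on the number of observations; see Yaroslavtseva (2017, Lemmas 1 and 2).

Let $B$ be the centered bridge on $I=[s,t]$. In Case II, $\xi_I=\int_IB$. In Case I, $\xi_I^{ij}$ is the Lévy area of $(B^i,B^j)$ plus

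$$|I|^{-1}\Big(\Delta_I^j\int_IB^i-\Delta_I^i\int_IB^j\Big).$$

The map $B\mapsto-B(s+t-\cdot)$ preserves the law of $B$ and changes the sign of $\xi_I$. So the $\xi_I$ are conditionally independent and symmetric. By scaling and (3),

$$E(|\xi_I|^q\mid\mathfrak A_\pi)\le c_q(\operatorname{tr}\Sigma_I)^{q/2}.$$

If an interval $J$ is a union of intervals of $\pi$, then $\xi_J-\sum_{I\subset J}\xi_I$ is a function of the data. In particular, $\Gamma(\pi)$ is the covariance of $\xi_{[0,1]}-E(\xi_{[0,1]}\mid\mathfrak A_\pi)$, so it decreases when observations are added.

For a cell rule $\pi$, let $\pi_{j,k}$ first observe $W$ at $k/k,\dots,1/k$ and then run a rescaled copy of $\pi$ on each interval $[(l-1)/j,l/j]$. It uses $k+jE\nu$ observations on average, and

$$\Gamma(\pi_{j,k})\preceq j^{-2\gamma}\Gamma(\pi),\qquad \Gamma(\pi_{j,k})\preceq k^{-2\gamma}\kappa_0\,\mathrm{Id}.\tag{9}$$

**Lemma 1.** *Let $\pi_N$ be rules whose sites include $1$ and whose intervals have length at most $c_0/N$. Let $\theta_{N,I}$ be uniformly bounded $\mathfrak A_{\pi_N}$-measurable $d\times n$ matrices. Put*

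$$H_N=N^\gamma\sum_{I\in\pi_N}\theta_{N,I}\xi_I,\qquad S_N=N^{2\gamma}\sum_{I\in\pi_N}\theta_{N,I}\Sigma_I\theta_{N,I}^\top.$$

*Then $0$ is a best $\mathfrak A_{\pi_N}$-measurable $L_p$-approximation of $H_N$, the $S_N$ are bounded in every $L_q$, and $\|H_N\|_p-\|\mathfrak g_p(S_N)\|_p\to0$.*

*Proof.* The first assertion follows from conditional symmetry and convexity. Put

$$\zeta_N(t)=1+N\sup_{|s-t|\le c_0/N}|W(s)-W(t)|^2.$$

Each moment of $\zeta_N(t)$ is bounded uniformly in $N$ and $t$. By (3),

$$N^{2\gamma}\operatorname{tr}\Sigma_I\le c\,|I|\inf_{t\in I}\zeta_N(t),\qquad I\in\pi_N.\tag{10}$$

Thus $\operatorname{tr}S_N\le c\int_0^1\zeta_N$, which proves the second assertion.

The conditional fourth moments of the summands of $H_N$ add up to at most $cN^{-1}\int_0^1\zeta_N^2$, and this tends to $0$ in probability. The Marcinkiewicz–Zygmund inequality gives $E(|H_N|^q\mid\mathfrak A_{\pi_N})\le c_q(\operatorname{tr}S_N)^{q/2}$ for $q\ge2$. By compactness, Lyapunov's central limit theorem, with convergence of $p$th moments, holds uniformly over bounded sets of covariances. Hence

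$$E(|H_N|^p\mid\mathfrak A_{\pi_N})-\mathfrak g_p(S_N)^p\to0$$

in probability. This difference is bounded in $L_2$, so its expectation tends to $0$. □

### 5.2. Continuity of the constants

**Lemma 2.** *The function $\Lambda$ is continuous on $\mathcal H$, and each $C_p^\diamond$ is finite and continuous on $L_p(\Omega;\mathcal H)$.*

*Proof.* Fix numbers $\rho,\varepsilon>0$. We claim that for each $Q\in\mathcal K$ there is $Q'\in\mathcal K$ with

$$(\rho+\varepsilon)^{-2\gamma}Q'\preceq\rho^{-2\gamma}Q,\qquad(\rho+\varepsilon)^{-2\gamma}Q'\preceq\varepsilon^{-2\gamma}\kappa_0\,\mathrm{Id}.$$

The set of $Q$ with this property is convex and upward closed. It is closed because $Q'$ ranges over a compact set. It contains each $R(\pi)$: by (9), one may take for $Q'$ a limit point of $R(\pi_{j,k})$ as $jE\nu/k\to\rho/\varepsilon$. This proves the claim.

For a step function $A\succeq0$, the map $\theta\mapsto\mathfrak g_p(\int\theta A\theta^\top)$ is a seminorm, being the $L_p$-norm of the Wiener integral of $\theta A^{1/2}$. Given a pair $(\rho,Q)$ as in (5), apply the claim on each interval of constancy and pass to the pair $((\rho+\varepsilon)/(1+\varepsilon),Q')$. The triangle inequality yields

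$$\Lambda(\theta)\le(1+\varepsilon)^\gamma\big(\Lambda(\theta')+c\,\varepsilon^{-\gamma}|\theta-\theta'|_{\mathcal H}\big)$$

for all $\theta,\theta',\varepsilon$. Together with $\Lambda(\theta)\le c|\theta|_{\mathcal H}$, this proves the assertions on $\Lambda$, $C_p^{**}$ and $C_p^*$. The same change of density gives the analogous inequality for $C_p^{\mathrm{fix}}$. Finally, $C_p^{\mathrm{equi}}$ is a bounded seminorm. □

### 5.3. Proof of Theorem 2

Fix $M\succeq0$. Since $0\le V_i\le V_0$, induction and the reverse Fatou lemma show that $V_i$ and $(\lambda,h,x)\mapsto\mathcal T_\lambda V_i(h,x)$ are upper semicontinuous. So these functions are Borel, and the infimum in (7) may be restricted to rational $\lambda$. Dominated convergence gives $V\le\mathcal T_\lambda V$ for every $\lambda$. For $L>0$ put

$$V^L(I)=V(L|I|,\sqrt L\,\Delta_I)\le1+L^2\operatorname{tr}(M\Sigma_I).\tag{11}$$

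The inequality $V\le\mathcal T_\lambda V$ and the bridge property have the following consequence.

**(S)** Once the endpoints of a deterministic interval $J$ have been observed, the sum of $V^L(I)$ over the current intervals $I\subset J$ is a submartingale along the further observations of any rule.

*Proof of* (i). For all $i$ and $\eta>0$ there is a Borel splitting strategy which, started from $(h,x)$, produces at most $2^i$ intervals whose $V_0$-values have expected sum at most $V_i(h,x)+\eta$. To pass from $i$ to $i+1$, stop if $V_{i+1}=V_0$. Otherwise split at the first $\lambda$, in a fixed enumeration of the rationals, with $\mathcal T_\lambda V_i<V_{i+1}+\eta/3$. Then use the strategy for $(i,\eta/3)$ on both parts.

After rescaling, this is a cell rule $\pi$ with

$$EV_i(L,\sqrt LZ)+\eta\ge E\nu+L^2\operatorname{tr}(M\Gamma(\pi))\ge2L\sqrt{\kappa(M)}.$$

The upper bound for $2\sqrt{\kappa(M)}$ follows as $i\to\infty$ and $\eta\to0$.

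Conversely, let $\pi$ be any cell rule. Apply (S) to $\pi_{j,k}$ with scale $kL$, starting after the first $k$ observations. By (9) and (11),

$$k\,v_M(L)\le k+jE\nu+k^2L^2\operatorname{tr}(M\Gamma(\pi))/j.$$

Optimizing over $j/k$ gives $v_M(L)\le1+2L(\operatorname{tr}(MR(\pi)))^{1/2}$. Take the infimum over $\pi$.

*Proof of* (ii) *and of the upper bound in* (iii). Let $\pi$ observe $x=W(1)$, and then $W(1/2)$ if $|x|^2>z$. Given $x$, the inner product of $y$ with the area vector of the resulting triangle has variance $|\hat yx|^2/16$. By rotation invariance,

$$E\big(|\hat yx|^2;|x|^2>z\big)=\frac{2|y|^2}m\,E\big(|x|^2;|x|^2>z\big).$$

Therefore

$$R(\pi)=\frac14\big(1+P(|x|^2>z)\big)\Big(1-\frac{E(|x|^2;|x|^2>z)}{2m}\Big)\mathrm{Id}.$$

Taking $z=2m$ shows that $(1-\delta_m^2)\kappa_0\,\mathrm{Id}\in\mathcal K$, and inserting this matrix in (5) proves (ii). Taking $m=z=2$ gives $R(\pi)=(1+e^{-1})(1-e^{-1})/4$.

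*Proof of the lower bound in* (iii). Let $m=2$ and $M=12$, so that $V_0(h,x)=1+h^2+h|x|^2$. Put

$$\varphi(s,y)=\frac1{4-s}\exp\Big(-\frac{|y|^2}{2(4-s)}\Big)\quad(0\le s<4),\qquad\varphi(s,y)=0\quad(s\ge4),$$

$$U(h,x)=h\Big(\frac{17}4-\frac{36}5\,\varphi(1/h,x/h)\Big).$$

The semigroup property of the heat kernel gives $E\varphi(s+t,y+\sqrt tZ)\le\varphi(s,y)$. If $(h',x')$ is either part of a split of $(h,x)$, then $x'/h'$ is normal with mean $x/h$ and covariance $(1/h'-1/h)\mathrm{Id}$. Hence $U\le\mathcal T_\lambda U$ for all $\lambda$.

We next check that $U\le V_0$. With $s=1/h$ and $y=x/h$, this reads

$$\frac{17}4-\frac{36}5\varphi(s,y)\le s+\frac1s+\frac{|y|^2}{s^2},$$

which is clear for $s\ge4$. For $s<4$ it is equivalent to

$$z\le w+\beta e^{-w},\qquad\text{where}\quad z=\frac{s^2}2-\frac s8,\quad\beta=\frac{3.6\,s^2}{(4-s)^2},\quad w=\frac{|y|^2}{2(4-s)}.\tag{12}$$

Suppose $s\le3/2$. Then $z<1$, so (12) follows from $\beta\ge z$. This in turn is equivalent to $f(s)=4s^3-33s^2+43.2s-16\le0$. The function $f$ is concave on $[0,3/2]$, with $f(3/4)=-0.475$ and $f'(3/4)=0.45$. Its tangent at $3/4$ is negative on this interval, and hence so is $f$.

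Suppose $s=2+2t$ with $-1/4\le t<1$. We have $w+\beta e^{-w}\ge1+\ln\beta$ and

$$z-1-\ln\beta=\Big(\frac34+\frac{15}4t+2t^2-4\operatorname{artanh}t\Big)-\ln3.6.$$

For $t\ge0$, the inequality $\operatorname{artanh}t\ge t+t^3/3$ bounds the bracket by $3/4+7t^2/4-4t^3/3<5/4$. For $t<0$, the inequality $4\operatorname{artanh}|t|\le5|t|$ bounds it by $19/16$. Since $5/4<\ln3.6$, (12) follows.

Induction in (7) now gives $U\le V$. Thus $v_M(L)/L\ge17/4-(36/5)\varphi(0,0)=49/20$ for all $L$. Letting $L\to\infty$ in (i), we obtain $48\kappa_*\ge(49/20)^2>6$. □

### 5.4. Lower bounds for simple weights

Fix $r$ and $\varepsilon>0$, and put $k=r\lceil\varepsilon N/r\rceil$. Let $\pi_N$ be rules that begin with the sites $1/k,\dots,1$ and satisfy $E\nu\le N+k$. Put

$$\rho_{N,b}=\frac rN\,\#\{I\in\pi_N:I\subset J_b\},\qquad\Gamma_{N,b}=rN^{2\gamma}\sum_{I\in\pi_N,\ I\subset J_b}\Sigma_I.$$

These variables are tight, by the bound on $E\nu$ and by (10). Although $\mathcal K$ was defined through expectations, the next lemma shows that it constrains their realized values.

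**Lemma 3.** *Every subsequential limit in law $(\rho_b,\Gamma_b)$ of $(\rho_{N,b},\Gamma_{N,b})$ satisfies, almost surely,*

$$\rho_b\ge\varepsilon,\qquad\rho_b^{2\gamma}\,\Gamma_b\in\mathcal K.$$

*If the sites are deterministic, then $\rho_b$ is deterministic and $\rho_b^{2\gamma}\Gamma_b\succeq\kappa_0\,\mathrm{Id}$.*

*Proof.* The initial grid gives $\rho_{N,b}\ge\varepsilon$. By Jensen's inequality,

$$rN^{2\gamma}\sum_{I\subset J_b}|I|^{1+2\gamma}\ge\rho_{N,b}^{-2\gamma}.$$

This settles Case II. In Case I with deterministic sites it gives $E\Gamma_{N,b}\succeq\kappa_0\rho_{N,b}^{-1}\mathrm{Id}$. The entries of $\Gamma_{N,b}$ then have variance at most $cN^2\sum|I|^4\le c/N$, which proves the last assertion.

Now consider arbitrary rules in Case I, and fix $M\succeq0$. Let $Y_i$ be the sum of $V^N(I)$ over the intervals in $J_b$ after $\min(k+i,\nu)$ observations. By (S), this is a submartingale.

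The variable $Y_0$ is a sum of $k/r$ independent terms with bounded variance and mean $v_M(N/k)$. Theorem 2(i) therefore gives

$$rY_0/N\ge2\sqrt{\kappa(M)}-o_P(1).$$

Each observation replaces at most one term of $Y_i$ by two. By (10) and (11), $|Y_{i+1}-Y_i|\le c\sup_t\zeta_N(t)$. The Gaussian tail bound and a union bound give $E\sup_t\zeta_N(t)^2\le c\ln^2N$. Hence the martingale $\widetilde Y$ in the Doob decomposition of $Y-Y_0$ satisfies

$$E\widetilde Y_i^2\le c\,i\ln^2N.$$

Let $A\in\mathbb N$. On the event $\{\nu\le AN\}$, which has probability at least $1-c/A$, we have

$$Y_\infty=Y_{AN}\ge Y_0+\widetilde Y_{AN},$$

and $\widetilde Y_{AN}/N\to0$ in $L_2$. As $A$ is arbitrary, (11) yields

$$\rho_{N,b}+\operatorname{tr}(M\Gamma_{N,b})\ge rY_\infty/N\ge2\sqrt{\kappa(M)}-o_P(1).$$

Consequently, almost surely,

$$\rho_b+\operatorname{tr}(M\Gamma_b)\ge2\sqrt{\kappa(M)}$$

for all $M\succeq0$ with rational entries. Since $\kappa$ is increasing, approximation from above extends this to all $M\succeq0$. Replacing $M$ by $\mu M$ and optimizing over $\mu>0$ gives $\operatorname{tr}(M\rho_b\Gamma_b)\ge\kappa(M)$. Hence $\rho_b\Gamma_b\in\mathcal K$. □

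**Lemma 4.** *For a simple weight $\vartheta$ and $\diamond\in\{**,*,\mathrm{fix}\}$,*

$$\liminf_{N\to\infty}N^\gamma e_p^\diamond(N,G)\ge C_p^\diamond(\vartheta).$$

*Proof.* Take methods $\widehat G_N$ from the given class. Prefix their rules by the grid $1/k,\dots,1$ to obtain rules $\pi_N$ as above. The vector $G-\sum_b\sum_{I\subset J_b}\vartheta_b\xi_I$ is a function of the data. By Lemma 1,

$$N^\gamma\|G-\widehat G_N\|_p\ge\Big\|\mathfrak g_p\Big(\frac1r\sum_b\vartheta_b\Gamma_{N,b}\vartheta_b^\top\Big)\Big\|_p-o(1).$$

Pass to a subsequence that realizes the lower limit of the left-hand side and along which $(\vartheta,(\rho_{N,b},\Gamma_{N,b})_b)$ converges in law. For the limit variables put

$$S=\frac1r\sum_b\vartheta_b\Gamma_b\vartheta_b^\top,\qquad\bar\rho=\frac1r\sum_b\rho_b.$$

By Fatou's lemma, the lower limit is at least $\|\mathfrak g_p(S)\|_p$. By Lemma 3, the step functions with values $\rho_b/\bar\rho$ and $\rho_b^{2\gamma}\Gamma_b$ are admissible in (5). Hence

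$$\mathfrak g_p(S)\ge\bar\rho^{-\gamma}\Lambda(\vartheta).$$

For $\diamond=*$ we have $\bar\rho\le1+\varepsilon$. For $\diamond=**$ we have $E\bar\rho\le1+\varepsilon$, and Hölder's inequality gives

$$\|\Lambda(\vartheta)\|_{p/(1+\gamma p)}\le\|\bar\rho^{-\gamma}\Lambda(\vartheta)\|_p\,(E\bar\rho)^\gamma.$$

For $\diamond=\mathrm{fix}$ we use $\bar\rho\le1+\varepsilon$ and the last assertion of Lemma 3. In each case $\|\mathfrak g_p(S)\|_p\ge(1+\varepsilon)^{-\gamma}C_p^\diamond(\vartheta)$. Let $\varepsilon\to0$. □

### 5.5. Upper bounds for simple weights

**Lemma 5.** *For a simple weight $\vartheta$ and $\diamond\in\{**,*,\mathrm{fix}\}$,*

$$\limsup_{N\to\infty}N^\gamma e_p^\diamond(N,G)\le C_p^\diamond(\vartheta).$$

*Proof.* Fix $0<\eta<1$ and a value $\theta$ of $\vartheta$. We can choose a finite partition of $[0,1]$ into intervals $J$ refining the $J_b$, a step density with values $\rho_J$, and cell rules $\pi_J$, such that

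$$S(\theta)=\sum_J|J|\,\rho_J^{-2\gamma}\,\theta_JR(\pi_J)\theta_J^\top\quad\text{satisfies}\quad\mathfrak g_p(S(\theta))\le\Lambda(\theta)+\eta.$$

Indeed, by continuity and monotonicity of $\mathfrak g_p$, the values of $Q$ in (5) may be restricted to finite convex combinations of matrices $R(\pi)$. Such a combination is realized by subdividing an interval of constancy in the corresponding proportions.

Choose a number $w(\theta)>0$ for each $\theta$. Our rule first observes $W(1/r),\dots,W(1)$, which reveals $\vartheta$. If $\vartheta=\theta$, it divides each $J$ into

$$\big\lfloor Nw(\theta)\rho_J|J|/E\nu_{\pi_J}\big\rfloor$$

equal cells. It observes all cell endpoints and then completes a rescaled copy of $\pi_J$ on each cell in $J$.

For large $N$ the mesh is at most $c/N$, so Lemma 1 applies with the values of $\vartheta$ as coefficients. If the procedure for $\theta$ is run regardless of $\vartheta$, the cells within each $J$ are independent and identically distributed. As $\vartheta$ has finitely many values, the weak law of large numbers gives

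$$\nu/N\to w(\vartheta),\qquad S_N\to w(\vartheta)^{-2\gamma}S(\vartheta)$$

in probability. Moreover $\nu/N$ is bounded. By Lemma 1, the upper limit of $N^\gamma$ times the best error of this rule is at most

$$\big\|w(\vartheta)^{-\gamma}(\Lambda(\vartheta)+\eta)\big\|_p.\tag{13}$$

For $\diamond=**$, put $p'=p/(1+\gamma p)$ and

$$w(\theta)=(1-\eta)\frac{(\Lambda(\theta)+\eta)^{p'}}{E(\Lambda(\vartheta)+\eta)^{p'}}.$$

Then $E\nu\le N$ for large $N$, and (13) equals $(1-\eta)^{-\gamma}\|\Lambda(\vartheta)+\eta\|_{p'}$.

For $\diamond=*$, take $w=1-\eta$ and stop after at most $N$ observations. For large $N$ all cell endpoints are still observed, and the probability of a forced stop tends to $0$. So the mesh bound, the limit of $S_N$ and (13) remain valid.

For $\diamond=\mathrm{fix}$, take $w=1-\eta$, trivial cell rules, and the same partition and step density $\rho$ for all $\theta$. Then $S_N\to(1-\eta)^{-2\gamma}\kappa_0\int\vartheta\vartheta^\top\rho^{-2\gamma}$. Apply Lemma 1 and take the infimum over $\rho$.

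In all three cases, let $\eta\to0$. □

### 5.6. Proof of Theorem 1

Let $\vartheta$ be simple, and let $\delta$ be the right-hand side of (8). Lemma 1 and the law of large numbers give $k^\gamma e_p^{\mathrm{equi}}(k,G_k)\to C_p^{\mathrm{equi}}(\vartheta)$. Since $e_p^{\mathrm{equi}}(k,\cdot)$ is a seminorm,

$$\limsup_{k\to\infty}\big|k^\gamma e_p^{\mathrm{equi}}(k)-C_p^{\mathrm{equi}}(\vartheta)\big|\le\delta.$$

Letting $\vartheta\to\mathcal Y$ and using Lemma 2 settles the equidistant class.

For the other classes, adding two methods shows that

$$e_p^\diamond(N+k,F)\le e_p^\diamond(N,F')+e_p^{\mathrm{equi}}(k,F-F').$$

Apply this in both directions to $X(1)$ and $G$, with $k\sim\varepsilon N$ a multiple of $r$ and $0<\varepsilon<1$. For such $k$, the difference $G-G_k$ is $\mathfrak A_k$-measurable. By (8) and Lemmas 4 and 5, the lower and upper limits of $N^\gamma e_p^\diamond(N)$ lie between

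$$(1+\varepsilon)^{-\gamma}C_p^\diamond(\vartheta)-\varepsilon^{-\gamma}\delta\qquad\text{and}\qquad(1-\varepsilon)^{-\gamma}C_p^\diamond(\vartheta)+\varepsilon^{-\gamma}\delta.$$

Let first $\vartheta\to\mathcal Y$, using Lemma 2, and then $\varepsilon\to0$. This proves the limit formulas.

By (4) and Hölder's inequality,

$$\Lambda(\theta)\ge c\Big(\int_0^1|\theta(t)|^{2/(1+2\gamma)}dt\Big)^{\gamma+1/2}.$$

So the limits are positive unless $\mathcal Y=0$ almost surely. In Case I, $\mathcal Y\ne0$ with positive probability, because $\mathcal M$ is invertible and $\mathcal Y$ is continuous. If $X(1)$ is $\mathfrak A_1$-measurable, the minimal errors vanish, and hence $\mathcal Y=0$. The converse is part of Lemma 8. □

## APPENDIX

Here we prove (8). Put $u_j(t)=\mathcal M(t,1)\sigma_j(t,X(t))$ and $u=(u_1,\dots,u_m)$. In Lemmas 6 and 7 the initial value is a fixed $x\in\mathbb R^d$.

**Lemma 6.** *For $q\ge2$ there is $c$, independent of $x$, such that for all $s\le t$,*

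$$\|X(t)\|_q\le c(1+|x|),\qquad\|\mathcal M(s,t)\|_q\le c,$$

$$\|u_j(t)-u_j(s)\|_q\le c(1+|x|)^\ell(t-s)^{1/2}.$$

*In particular, $\mathcal Y\in L_p(\Omega;\mathcal H)$ under* (B).

*Proof.* Suppose that

$$dU=(\alpha+f)\,dt+\sum_i(\beta_i+g_i)\,dW^i,\qquad2\langle U,\alpha\rangle+2q\sum_i|\beta_i|^2\le K_{2q}|U|^2,$$

and put $\phi=|f|+\sum_i|g_i|$. By Itô's formula and Young's inequality, the drift of $|U|^q$ on $[s,t]$ is at most

$$c\big(|U|^q+|U|^{q-2}\phi^2\big)\le c\big((t-s)^{-1}|U|^q+(t-s)^{q/2-1}\phi^q\big).$$

Localization and Gronwall's lemma give

$$\|U(t)\|_q\le c\|U(s)\|_q+c(t-s)^{1/2}\sup_{[s,t]}\|\phi\|_q.\tag{14}$$

By (A)(ii), this applies to the columns of $\mathcal M(s,\cdot)$ with $\phi=0$. Integrating (A)(ii) along segments gives

$$2\langle y-y',a(t,y)-a(t,y')\rangle+2q\sum_i|\sigma_i(t,y)-\sigma_i(t,y')|^2\le K_{2q}|y-y'|^2.$$

So (14) also applies to $X$, with $f=a(\cdot,0)$ and $g_i=\sigma_i(\cdot,0)$.

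By Itô's formula, the process $\sigma_j(t,X(t))$ solves

$$dU=(\nabla a\,U-\mathcal G_j)\,dt+\sum_i(\nabla\sigma_i\,U+\mathcal B_{ij})\,dW^i,\tag{15}$$

with coefficients evaluated at $(t,X(t))$. So does $U(t)=\sigma_j(t,X(t))-\mathcal M(s,t)\sigma_j(s,X(s))$, which vanishes at time $s$. We have $u_j(t)-u_j(s)=\mathcal M(t,1)U(t)$. The third estimate now follows from (14), (A)(iii) and Hölder's inequality. Likewise $\|\mathcal Y(t)\|_q\le c(1+|x|)^\ell$, which gives the last assertion. □

We use the Malliavin derivative $D$ and its domain $\mathbb D^{1,2}$ as in Nualart (2006). The next formula is classical for Lipschitz coefficients.

**Lemma 7.** *We have $X(1)\in\mathbb D^{1,2}$ and $D_t^jX(1)=u_j(t)$.*

*Proof.* Let $h$ be a deterministic $\mathbb R^m$-valued step function, and let $X^\varepsilon$ be the solution driven by $W+\varepsilon\int_0^\cdot h$. By the Cameron–Martin formula and Lemma 6, each moment of $X^\varepsilon(t)$ is bounded uniformly in $t$ and $|\varepsilon|\le1$. Apply (14) to $X^\varepsilon-X$ with $f=\varepsilon\sum_j\sigma_j(\cdot,X^\varepsilon)h_j$. It follows that $(X^\varepsilon(1)-X(1))/\varepsilon$ is bounded in $L_4$.

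If the coefficients are cut off outside a large ball, the classical theorem on differentiation with respect to a parameter applies. By localization, the quotient therefore converges in probability to the solution of the linearized equation at time $1$. By variation of constants, this limit is $\langle u,h\rangle=\sum_j\int_0^1u_jh_j\,dt$. The $L_4$-bound gives convergence in $L_2$.

Differentiating the Cameron–Martin formula now shows that

$$E\big(\langle u,h\rangle\Psi\big)=E\Big(X(1)\Big(\Psi\int_0^1h\,dW-\langle D\Psi,h\rangle\Big)\Big)$$

for each polynomial Wiener functional $\Psi$. Hence the derivative of the $i$th chaos component of $X(1)$ is the $(i-1)$st chaos component of $u$. Since $E\int_0^1|u|^2<\infty$, the assertion follows. □

**Lemma 8.** *Estimate* (8) *holds. If $\mathcal Y=0$ almost surely in Case II, then $X(1)$ is almost surely $\mathfrak A_1$-measurable.*

*Proof.* We use the Maurey–Pisier inequality (Pisier, 1986, Theorem 2.2). For a smooth real function $f$ of a standard normal vector of any dimension, and for $p\ge1$, it states that

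$$\|f-Ef\|_p\le\frac\pi2\,\mathfrak m_p\,\big\||\nabla f|\big\|_p.$$

It extends to $f\in\mathbb D^{1,2}$ by conditioning on finitely many Gaussian coordinates and Ornstein–Uhlenbeck smoothing.

Let $\Pi_k$ be the orthogonal projection in $L_2([0,1])$ that averages over the intervals $[l/k,(l+1)/k)$, and put $\underline t=\lfloor kt\rfloor/k$. Wiener space is the product of the space of grid increments and the space of bridges. For almost every value of $X(0)$ and of the increments, $X(1)$ is a $\mathbb D^{1,2}$-functional of the bridges, with derivative $(1-\Pi_k)u$. This follows from Lemma 7 by smooth approximation and Fubini's theorem.

On each such section $\vartheta^k$ is constant. Differentiating the definition of $\xi_I$, we find that $G_k$ has derivative $(1-\Pi_k)g_k$ there, where

$$g_{k,j}(t)=\sum_i\vartheta^k_{ij}(\underline t)\,W^i(t)\quad\text{in Case I},\qquad g_{k,j}(t)=-t\,\vartheta_j^k(\underline t)\quad\text{in Case II}.$$

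Subscripts on weights now denote columns, extended antisymmetrically in $(i,j)$ in Case I. Applying the inequality on each section and to each component gives

$$e_p^{\mathrm{equi}}(k,X(1)-G_k)\le c\,\big\||(1-\Pi_k)(u-g_k)|_{L_2}\big\|_p.\tag{16}$$

Write $u_j(t)=\mathcal M(0,1)\Phi_j(t)$ with $\Phi_j(t)=\mathcal M(0,t)^{-1}\sigma_j(t,X(t))$. From (15) we obtain the identity familiar from proofs of Hörmander's theorem,

$$d\Phi_j=\mathcal M(0,t)^{-1}\Big(-\Big(\mathcal G_j+\sum_i\nabla\sigma_i\,\mathcal B_{ij}\Big)dt+\sum_i\mathcal B_{ij}\,dW^i\Big).\tag{17}$$

*Case II.* By (17), $u$ is continuously differentiable with $u'=-\mathcal Y$. The one-dimensional Poincaré inequality on each grid interval gives

$$k\,|(1-\Pi_k)(u-g_k)|_{L_2}\le\Big(\int_0^1|\mathcal Y(t)-\vartheta^k(\underline t)|^2dt\Big)^{1/2}.$$

The functions $t\mapsto\vartheta^k(\underline t)$ converge to $\vartheta$ in $L_p(\Omega;\mathcal H)$, so (16) implies (8). If $\mathcal Y=0$, take $\vartheta=0$ and $k=1$ to get $e_p^{\mathrm{equi}}(1)=0$.

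*Case I.* Put

$$A_k=k\int_0^1\big|(u-g_k)(t)-(u-g_k)(\underline t)\big|^2dt\ \ge\ k\,|(1-\Pi_k)(u-g_k)|_{L_2}^2.$$

For an Itô process $Y$ with continuous coefficients and covariation matrix $[Y]$,

$$k\int_0^s(Y(t)-Y(\underline t))(Y(t)-Y(\underline t))^\top dt\to\tfrac12[Y](s)$$

in probability, uniformly in $s$. To see this, localize, discard the drift, freeze the diffusion coefficient at $\underline t$, and use the law of large numbers for martingale differences.

Apply this to $Y=(\Phi_j,W)$. On $\{\vartheta^k=\vartheta\}$, and for $\underline t$ in a given interval $[(b-1)/r,b/r)$, the increment of $u_j-g_{k,j}$ is the image of the increment of $Y$ under a random linear map that depends on neither $k$ nor $t$. Therefore (17) gives

$$A_k\to\frac12\sum_{i,j}\int_0^1|\mathcal Y_{ij}-\vartheta_{ij}|^2dt=|\mathcal Y-\vartheta|_{\mathcal H}^2$$

in probability. Lemma 6 and the boundedness of $\vartheta^k$ yield

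$$E(A_k^{q/2}\mid X(0))\le c_{q,\vartheta}(1+|X(0)|)^{q\ell}$$

for every $q>0$. Use this with $q=2p$ where $|X(0)|$ is below a large threshold, and with $q=p$ elsewhere. By (B), the variables $A_k^{p/2}$ are then uniformly integrable. Hence $\|A_k^{1/2}\|_p\to\|\mathcal Y-\vartheta\|_{L_p(\Omega;\mathcal H)}$, and (8) follows from (16). □
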